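\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm,algpseudocode}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{fact}[definition]{Fact}

\newcommand{\free}{\mathrm{free}}
\newcommand{\room}{\mathrm{room}}
\newcommand{\price}{\mathrm{price}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\title{Combinatorial Auctions with Private Budgets and Private Interests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small\em ``Three may keep a secret, if two of them are dead.''}

\hspace{3cm}{\small --- Benjamin Franklin, Poor Richard's Almanack (1735)}
\end{quote}

\begin{abstract}
In a single-valued combinatorial auction, a bidder has a value per item, a set of items of interest, and a budget. Fiat, Leonardi, Saia and Sankowski gave a truthful Pareto-optimal auction in which only the value is private, and no such auction exists if either of the other two parameters is private too. We show that all three can be private at the cost of a factor of $3$. Our auction is deterministic, truthful in dominant strategies, runs in polynomial time, and obtains a third of the optimal liquid welfare on every instance. It also allows each bidder a private matroid of interests and a private concave value for quantity. To our knowledge, no deterministic constant-factor auction was known for private budgets, even when there is a single type of good. We also show that no deterministic truthful auction has a ratio below $11/8$.
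\end{abstract}

\section{Introduction}

An advertiser in Google's auction for TV ads \cite{Nisan09} declares which slots she wants, what she will pay for one, and how much she can spend altogether. The seller can verify none of this. The theory of such auctions has struggled with two of these three declarations.
\begin{enumerate}
\item \emph{Budgets.} Dobzinski, Lavi and Nisan \cite{DLN} showed that a clinching auction for identical items is truthful and Pareto-optimal if budgets are public. They also showed that no deterministic auction has both properties if budgets are private.
\item \emph{Interests.} Fiat, Leonardi, Saia and Sankowski \cite{FLSS} extended clinching to bidders who want different sets of items, provided that these sets are public. They proved that truthfulness and Pareto-optimality are incompatible when the sets are private, even with public budgets.
\end{enumerate}
Fiat et al.\ end by asking how far these restrictions can be lifted. Exact efficiency is ruled out, so the question becomes how much efficiency must be given up.

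The standard measure is the \emph{liquid welfare} of Dobzinski and Paes Leme \cite{DPL}, which caps each bidder's value at her budget. For one divisible good and public budgets, they gave $2$-approximations and a lower bound of $4/3$. For private budgets and concave values they gave an $O(\log n)$-approximation. Lu and Xiao \cite{LX15} improved the first ratio to $(1+\sqrt5)/2$. For private budgets they obtained the ratio $34$ by random sampling, even for arbitrary valuations of the one good.

With several goods, the known results give up privacy, determinism, or multi-item demand. Clinching extends to polymatroids \cite{GMP} and gives a $2$-approximation there \cite{HS}, but needs public budgets and a public polymatroid. Bidders who want at most one item can be handled with private budgets \cite{AMPP}. Randomized auctions achieve a constant ratio for divisible goods in large markets \cite{LX17}, and a ratio that grows with the number of items for submodular bidders \cite{FLP}. Without money, truthful mechanisms are known for private matroid rank valuations \cite{BEF}.

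We work in the following {\bf model}.
\begin{itemize}
\item There are $n$ agents and a set $U$ of $m$ indivisible items.
\item Agent $a$ has a \emph{private} matroid on $U$, with rank function $r_a$. The number of items in a bundle $R$ that she can use is $r_a(R)$.
\item She has a \emph{private} nondecreasing concave function $f_a$ on $\{0,\dots,m\}$, with $f_a(0)=0$. Her value for $R$ is $f_a(r_a(R))$.
\item She has a \emph{private} budget $b_a$. If she gets $R$ and pays $p\le b_a$, her utility is $f_a(r_a(R))-p$. If $p>b_a$, it is $-\infty$.
\item Values and budgets are nonnegative integers, counted in some fixed unit of currency, and $b_a=\infty$ is allowed. Payments may be fractional.
\end{itemize}
The \emph{single-valued} model of \cite{FLSS} is the case $r_a(R)=|R\cap S_a|$ and $f_a(t)=v_at$. Other matroids express conditions such as ``at most two spots in any one show''.

Write $W_a(t)=\min\{f_a(t),b_a\}$. The liquid welfare of disjoint bundles $R_1,\dots,R_n$ is $\sum_aW_a(r_a(R_a))$, and $\OPT$ is its maximum. An auction is \emph{truthful} if reporting the true triple $(r_a,f_a,b_a)$ is a dominant strategy. It is \emph{bidder-rational} if truthful agents have nonnegative utility. It makes \emph{no positive transfers} if all payments are nonnegative.

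\section{Our Results}

\begin{theorem}\label{thm:main}
There is a deterministic auction that is truthful with respect to interests, values and budgets, is bidder-rational, makes no positive transfers, and has liquid welfare at least $\OPT/3$. It runs in polynomial time, given oracles for the rank functions.
\end{theorem}

No assumption is made on the size of the market or of any bidder. In the single-valued model there is also a guarantee for each agent separately. She gets at least half as many items as in a competitive equilibrium, up to rounding, of the market with doubled budgets (Corollary~\ref{cor:eq}). The ratio $3$ also holds for private values and budgets under any public integer polymatroid constraint (Corollary~\ref{cor:poly}).

The auction first computes a \emph{reference allocation} by the greedy algorithm. This step adapts the market-clearing rule behind the uniform price auction of \cite{DPL}, and the treatment of private matroids is in the spirit of \cite{BEF}. The new ingredient is the price list. An agent buys in batches, and each batch is priced at the cost of its dearest item. After every batch, her total payment must be at least the cost of buying half of her items at that unit price. Thus she proves her budget by spending it.

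Her price list does not depend on her own report, yet we show that it has a best bundle for her inside her reference bundle, containing at least half of it. The first fact lets all agents have their best bundles at once. The second gives the approximation.

Our result has two limits. It does not cover arbitrary item-dependent values, the third restriction discussed in \cite{FLSS}. It also does not determine the best ratio, which we only place between $11/8$ and $3$.

Section~\ref{sec:auction} describes the auction. Section~\ref{sec:truth} proves that it is truthful and Section~\ref{sec:eff} that it is efficient. Section~\ref{sec:limits} gives the lower bound.

\section{The Auction: A Reference Allocation and Batch Prices}\label{sec:auction}

We use the matroid union theorem of Nash-Williams and Edmonds (see \cite[Chapter 42]{Schrijver}), applied to truncated matroids.

\begin{fact}\label{fact:union}
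Fix a set of agents $c$, and nonnegative integer caps $e_c$. For $Q\subseteq U$, let $K(Q)$ be the largest total size of pairwise disjoint sets $I_c\subseteq Q$ such that $I_c$ is independent for $c$ and $|I_c|\le e_c$. Then $K$ is the rank function of a matroid on $U$, and
\begin{equation}\label{eq:union}
K(Q)=\min_{T\subseteq U}\Big(|Q\setminus T|+\sum_c\min\{r_c(T),e_c\}\Big).
\end{equation}
Optimal sets $I_c$ can be found in polynomial time.
\end{fact}

\paragraph{The reference allocation.}
The auction enters $m$ \emph{bids} for each agent $a$. Her $t$-th bid has value
\begin{equation}\label{eq:bid}
\beta_a(t)=\frac{\min\{f_a(t)-f_a(\lfloor t/2\rfloor),\ b_a\}}{\lceil t/2\rceil}.
\end{equation}
This is the most she is willing and able to pay per item for the second half of $t$ items. By concavity, $\beta_a$ is nonincreasing.

A vector $x\in\mathbb N^n$ is \emph{feasible} if the agents can be given disjoint independent sets of sizes $x_1,\dots,x_n$. A set of bids is feasible if the vector counting each agent's bids in it is feasible. Agent $a$ is \emph{blocked} at a feasible $x$ if increasing $x_a$ by one makes it infeasible.

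\begin{lemma}\label{lem:poly}
\begin{enumerate}
\item If $x$ and $y$ are feasible and $A$ is the set of agents blocked at $x$, then $\sum_{a\in A}y_a\le\sum_{a\in A}x_a$.
\item The feasible sets of bids are the independent sets of a matroid.
\end{enumerate}
\end{lemma}

\noindent The proof is in Appendix~\ref{app:poly}. We write $\rk$ for the rank function of this matroid on bids.

Sort all bids by decreasing value, breaking ties by increasing agent index and then by increasing $t$. Go down the list and accept a bid whenever the accepted set stays feasible. A blocked agent stays blocked, so the accepted bids of agent $a$ are her first $x^*_a$ bids, for some $x^*_a$. Fix disjoint independent sets $S^*_a$ with $|S^*_a|=x^*_a$. These are the \emph{reference bundles}.

\paragraph{Thresholds.}
Fix an agent $a$. The thresholds and prices that we now define depend only on the reports of the other agents.

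Two different bid values differ by at least $\delta=1/m^2$. The \emph{charge} of a bid of an agent $c\ne a$ is its value if $c>a$, and its value plus $\delta$ if $c<a$. Charges are nonincreasing along the sorted list. Moreover,
\begin{equation}\label{eq:charge}
\text{a bid of another agent precedes $a$'s $t$-th bid}\iff\text{its charge exceeds }\beta_a(t).
\end{equation}

For $z\ge0$, let $E_z$ be the set of other agents' bids with charge greater than $z$. Let $K_z$ be the function of Fact~\ref{fact:union} for the other agents, where $e_c$ is the number of bids of $c$ in $E_z$. Thus $K_z(U)=\rk(E_z)$. Define
\[
\free_z(R)=|R|-K_z(U)+K_z(U\setminus R).
\]
This is the rank function of the matroid dual to $K_z$. Call $R$ \emph{$z$-free} if $\free_z(R)=|R|$. This means that removing $R$ does not reduce the number of bids in $E_z$ that can be served. In general, $\free_z(R)$ is the size of any maximal $z$-free subset of $R$.

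\begin{lemma}\label{lem:nested}
For every bundle $R$, the quantity $\free_z(R)$ is nondecreasing in $z$.
\end{lemma}

\noindent The proof is in Appendix~\ref{app:nested}.

The set $E_z$ changes only when $z$ reaches a charge, and it is empty for large $z$. So we may define the \emph{thresholds} of a bundle $R$:
\[
\theta_j(R)=\min\{z\ge0:\ \free_z(R)\ge j\},\qquad 1\le j\le|R|.
\]

\paragraph{Batch prices.}
Given a sequence $\theta=(\theta_1,\theta_2,\dots)$ with $0\le\theta_1\le\theta_2\le\cdots$, put $P_\theta(0)=0$ and
\begin{equation}\label{eq:price}
P_\theta(t)=\min_{0\le s<t}\ \max\big\{P_\theta(s)+(t-s)\,\theta_t,\ \ \lceil t/2\rceil\,\theta_t\big\}.
\end{equation}
The first term in the maximum buys items $s+1,\dots,t$ as one batch at unit price $\theta_t$. The second term is the minimum total payment. The price of a bundle is
\[
\price_a(R)=P_{\theta(R)}(|R|).
\]

Algorithm~\ref{alg:main} is the whole auction. Algorithm~\ref{alg:order} lists a reference bundle from its cheapest item to its dearest. By Lemma~\ref{lem:nested}, the list stays $z$-free when $z$ increases. For the largest $z$ every set is $z$-free, so all of $S_a^*$ is eventually listed.

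\begin{algorithm}[ht]
\caption{Auction with private budgets and interests}\label{alg:main}
\begin{algorithmic}[1]
\State Compute the bids \eqref{eq:bid} and the reference bundles $S^*_1,\dots,S^*_n$.
\For{each agent $a$}
\State List $S^*_a$ by Algorithm~\ref{alg:order}. Let $R_k$ be the first $k$ items, $0\le k\le x^*_a$.
\State Among the $k$ with $\price_a(R_k)\le b_a$, take the largest one maximizing $f_a(k)-\price_a(R_k)$.
\State Give $R_k$ to agent $a$ and charge her $\price_a(R_k)$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Listing the reference bundle of agent $a$}\label{alg:order}
\begin{algorithmic}[1]
\State Start with the empty list.
\For{$z$ equal to $0$ and to each charge, in increasing order}
\While{some unlisted item of $S^*_a$ can be appended so that the list stays $z$-free}
\State Append it.
\EndWhile
\EndFor
\end{algorithmic}
\end{algorithm}

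The bundles sold are disjoint, since each lies in a reference bundle. Payments are nonnegative and within the reported budgets. The choice $k=0$ is free, so the auction is bidder-rational. There are at most $nm+1$ relevant values of $z$, and \eqref{eq:price} is a dynamic program. By Fact~\ref{fact:union}, the running time is polynomial.

\section{Truthfulness of the Auction}\label{sec:truth}

This section proves the following.

\begin{theorem}\label{thm:truth}
An agent $a$ who reports truthfully receives a bundle that maximizes $f_a(r_a(R))-\price_a(R)$ over all $R\subseteq U$ with $\price_a(R)\le b_a$. Hence the auction is truthful.
\end{theorem}

Section~\ref{sec:qty} reduces her choice of a bundle to the choice of a quantity. Section~\ref{sec:over} shows that the best quantity does not exceed $x_a^*$. Throughout, we fix a truthful agent $a$ and arbitrary reports of the others, and we drop the subscript $a$.

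\subsection{From bundles to quantities}\label{sec:qty}

\begin{lemma}\label{lem:price}
Let $\theta$ and $\eta$ be nonnegative nondecreasing sequences.
\begin{enumerate}
\item $\lceil t/2\rceil\,\theta_t\le P_\theta(t)\le t\,\theta_t$ for every $t\ge1$.
\item If $d\ge0$ and $\eta_j\le\theta_{j+d}$ for $1\le j\le k$, then $P_\eta(k)\le P_\theta(k+d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In part 1, the lower bound is immediate, and the upper bound comes from $s=0$ in \eqref{eq:price}.

For part 2 we use induction on $k$, the case $k=0$ being trivial. Let $s$ attain the minimum defining $P_\theta(k+d)$, and put $s'=\max\{0,s-d\}<k$. Then $P_\eta(s')\le P_\theta(s)$, by induction if $s'>0$ and trivially otherwise. Also $k-s'\le k+d-s$. Therefore
\begin{align*}
P_\eta(k)&\le\max\{P_\eta(s')+(k-s')\eta_k,\ \lceil k/2\rceil\eta_k\}\\
&\le\max\{P_\theta(s)+(k+d-s)\theta_{k+d},\ \lceil(k+d)/2\rceil\theta_{k+d}\}=P_\theta(k+d).\qedhere
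\end{align*}
\end{proof}

\begin{definition}
Let $\room(z)$ be the largest size of a $z$-free set that is independent for agent $a$. For $1\le t\le r(U)$, let
\[
\tau_t=\min\{z\ge0:\ \room(z)\ge t\},
\]
and write $P(t)=P_\tau(t)$.
\end{definition}

By Lemma~\ref{lem:nested}, $\room$ is nondecreasing. Hence $\room(z)\ge t$ if and only if $z\ge\tau_t$.

\begin{lemma}\label{lem:greedy}
\begin{enumerate}
\item For $1\le t\le r(U)$, we have $x^*\ge t$ if and only if $\beta(t)\ge\tau_t$.
\item For every $z\ge0$, we have $\free_z(S^*)\ge\min\{x^*,\room(z)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F_t$ be the set of the first $t$ bids of agent $a$. We claim that
\begin{equation}\label{eq:rank}
\rk(E_z\cup F_t)=\rk(E_z)+\min\{t,\room(z)\}.
\end{equation}
For ``$\ge$'', give $a$ an independent $z$-free set of size $\min\{t,\room(z)\}$, and serve $\rk(E_z)$ bids of $E_z$ from the other items. For ``$\le$'', extend a basis of $E_z$ to a basis of $E_z\cup F_t$, and take an allocation that serves this basis. The set it gives to $a$ is independent and $z$-free, so it has at most $\min\{t,\room(z)\}$ items.

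The greedy algorithm accepts a basis of every prefix of the sorted list. So it accepts a bid exactly when that bid increases the rank of the prefix. By \eqref{eq:charge}, the bids preceding $a$'s $t$-th bid are $E_{\beta(t)}\cup F_{t-1}$. By \eqref{eq:rank}, her $t$-th bid is accepted if and only if $t\le\room(\beta(t))$. This is part 1.

For part 2, the shortest prefix containing $E_z$ has the form $E_z\cup F_t$ for some $t\ge 0$. Exactly $\min\{t,x^*\}$ of its accepted bids belong to $a$. By \eqref{eq:rank}, the number of accepted bids in $E_z$ is
\[
\rk(E_z)+\min\{t,\room(z)\}-\min\{t,x^*\}\ \ge\ K_z(U)-\max\{0,\,x^*-\room(z)\}.
\]
The reference allocation serves these bids from $U\setminus S^*$. So the right-hand side is a lower bound on $K_z(U\setminus S^*)$. Substituting in the definition of $\free_z(S^*)$ gives part 2.
\end{proof}

\begin{lemma}\label{lem:bundles}
Every bundle $R$ satisfies $\price(R)\ge P(r(R))$. The bundles $R_k$ of Algorithm~\ref{alg:main} satisfy $r(R_k)=k$ and $\price(R_k)=P(k)$.
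\end{lemma}
\begin{proof}
Let $k=r(R)$ and $d=|R|-k$. Choose an independent set $R'\subseteq R$ of size $k$. Deleting $d$ elements lowers a matroid rank by at most $d$, so
\[
\room(z)\ge\free_z(R')\ge\free_z(R)-d .
\]
Taking $z=\theta_{j+d}(R)$ gives $\tau_j\le\theta_{j+d}(R)$ for $1\le j\le k$. By Lemma~\ref{lem:price}(2), $P(k)\le\price(R)$.

Each $R_k$ is a subset of $S^*$, so it is independent. For every $z$, the first $\free_z(S^*)$ items listed by Algorithm~\ref{alg:order} form a $z$-free set. Together with Lemma~\ref{lem:greedy}(2), this gives
\[
\free_z(R_k)\ge\min\{k,\free_z(S^*)\}\ge\min\{k,\room(z)\}.
\]
Hence $\theta_j(R_k)\le\tau_j$ for $j\le k$. Lemma~\ref{lem:price}(2) with $d=0$ gives $\price(R_k)\le P(k)$, and the reverse inequality was just proved.
\end{proof}

\subsection{No agent wants more than her reference quantity}\label{sec:over}

Call $t\in\{0,\dots,r(U)\}$ an \emph{optimal quantity} if it maximizes $f(t)-P(t)$ subject to $P(t)\le b$.

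\begin{lemma}\label{lem:over}
Every optimal quantity is at most $x^*$.
\end{lemma}
\begin{proof}
Let $t\ge1$ be optimal. By Lemma~\ref{lem:greedy}(1), it suffices to show that $\beta(t)\ge\tau_t$. Lemma~\ref{lem:price}(1) gives $\lceil t/2\rceil\tau_t\le P(t)\le b$. In view of \eqref{eq:bid}, it remains to show that
\[
\mu:=\frac{f(t)-f(\lfloor t/2\rfloor)}{\lceil t/2\rceil}\ \ge\ \tau_t .
\]
Suppose that $\mu<\tau_t$. Let $s$ attain the minimum defining $P(t)$, so that $P(t)\ge P(s)+(t-s)\tau_t$. There are two cases.
\begin{enumerate}
\item $s\ge\lfloor t/2\rfloor$. By concavity,
\[
f(t)-f(s)\le(t-s)\mu<(t-s)\tau_t\le P(t)-P(s).
\]
So $s$ is affordable and strictly better than $t$.
\item $s<\lfloor t/2\rfloor$. Then $t-1-s\ge\lceil t/2\rceil$. Using the same $s$ in \eqref{eq:price} for $t-1$, the first term of the maximum is the larger one. Thus
\[
P(t-1)\le P(s)+(t-1-s)\tau_{t-1}\le P(t)-\tau_t .
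\]
By concavity, $f(t)-f(t-1)\le\mu<\tau_t$. So $t-1$ is affordable and strictly better than $t$.
\end{enumerate}
Both cases contradict the optimality of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:truth}]
By Lemma~\ref{lem:bundles}, no affordable bundle gives more utility than an optimal quantity does. By Lemmas~\ref{lem:bundles} and~\ref{lem:over}, every optimal quantity $k$ is realized by the bundle $R_k$ at price $P(k)$. So Algorithm~\ref{alg:main} gives the agent a best affordable bundle, namely $R_k$ for the largest optimal quantity $k$.

Under any other report she receives some bundle $R$ and pays $\price(R)$. The function $\price$ is the same as before, because it does not depend on her report. So she cannot do better.
\end{proof}

\section{Efficiency of the Auction}\label{sec:eff}

All agents now report truthfully. Let $x_a$ be the number of items that agent $a$ receives. Section~\ref{sec:half} bounds $x_a$ from below, and Section~\ref{sec:dual} compares the result with $\OPT$.

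\subsection{Every agent buys half of her reference bundle}\label{sec:half}

\begin{lemma}\label{lem:half}
$x_a\ge\lceil x^*_a/2\rceil$ for every agent $a$.
\end{lemma}
\begin{proof}
Drop the subscript, and recall that $x$ is the largest optimal quantity. Assume $x^*\ge1$, and put $h=\lceil x^*/2\rceil$ and $p=\tau_{x^*}$. If $p=0$ then $P(x^*)=0$, so $x=x^*$ by Lemma~\ref{lem:over} and the monotonicity of $f$. Assume then that $p>0$. Lemma~\ref{lem:greedy}(1) gives $\beta(x^*)\ge p$, that is,
\begin{equation}\label{eq:hp}
hp\le b\qquad\text{and}\qquad hp\le f(x^*)-f(\lfloor x^*/2\rfloor).
\end{equation}

Suppose that $x\le h-1$. We find a further batch that the agent is willing to buy. By Lemma~\ref{lem:price}(1), $P(x)\le xp$. So
\[
y=h-\lceil P(x)/p\rceil
\]
is at least $1$, and
\begin{equation}\label{eq:window}
(h-1)p<P(x)+yp\le hp .
\end{equation}
Let $t=x+y$. We check that $t\le x^*$ and that $P(x)+yp\ge\lceil t/2\rceil p$.
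\begin{itemize}
\item If $P(x)=0$, then $y=h$ and $t\le 2h-1\le x^*$. Hence $P(x)+yp=hp\ge\lceil t/2\rceil p$.
\item If $P(x)>0$, then $y\le h-1$ and $t\le2h-2\le x^*$. Hence $\lceil t/2\rceil\le h-1$, and \eqref{eq:window} applies.
\end{itemize}
Now take $s=x$ in \eqref{eq:price}. Since $\tau_t\le p$, we get $P(t)\le P(x)+yp$. By \eqref{eq:window} and \eqref{eq:hp}, $t$ is affordable.

The slope of a chord of a concave function is nonincreasing in both endpoints. Since $x\le h-1\le\lfloor x^*/2\rfloor$ and $t\le x^*$, we have
\[
\frac{f(t)-f(x)}{y}\ \ge\ \frac{f(x^*)-f(\lfloor x^*/2\rfloor)}{h}\ \ge\ p .
\]
Therefore $f(t)-P(t)\ge f(x)-P(x)$. So $t>x$ is also an optimal quantity, a contradiction.
\end{proof}

\subsection{Half of the reference allocation is a third of the optimum}\label{sec:dual}

Agents with $r_a(U)=0$ contribute nothing, and we ignore them. Every other agent is unblocked when the greedy algorithm starts and blocked when it ends. Let $\lambda_a$ be the value of the bid whose acceptance blocks agent $a$. This happens no earlier than her last accepted bid, and before her first rejected bid. Hence
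\begin{equation}\label{eq:lambda}
\lambda_a\le\beta_a(x^*_a)\ \text{ if }x^*_a\ge1,\qquad\qquad
\lambda_a\ge\beta_a(x^*_a+1)\ \text{ if }x^*_a<m .
\end{equation}

\begin{lemma}\label{lem:dual}
For every feasible $y$ and every $z\ge0$,
\[
\sum_{a:\,\lambda_a\ge z}y_a\le\sum_{a:\,\lambda_a\ge z}x^*_a .
\]
Consequently $\sum_a\lambda_ay_a\le\sum_a\lambda_ax^*_a$.
\end{lemma}
\begin{proof}
Once all bids of value at least $z$ have been processed, the blocked agents are exactly those with $\lambda_a\ge z$, and their quantities are final. Lemma~\ref{lem:poly}(1) gives the first inequality. Integrating it over $z$ gives the second.
\end{proof}

\begin{lemma}\label{lem:agent}
For every agent $a$ and every $y\in\{0,\dots,m\}$,
\[
W_a(y)+\lambda_a(x^*_a-y)\le3\,W_a(\lceil x^*_a/2\rceil).
\]
\end{lemma}
\begin{proof}
Drop the subscript and let $h=\lceil x^*/2\rceil$. The function $W$ is nondecreasing and concave, with $W(0)=0$. So $W(x^*)\le2W(h)$. Concavity also gives $f(x^*)-f(\lfloor x^*/2\rfloor)\le f(h)$. By \eqref{eq:lambda}, it follows that
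\[
\lambda h\le W(h),
\]
which is trivially true as well when $x^*=0$. We distinguish three ranges for $y$.
\begin{enumerate}
\item $y\le h$. The left-hand side is at most $W(h)+2\lambda h\le3W(h)$.
\item $h<y\le x^*$. It is at most $W(x^*)+\lambda h\le3W(h)$.
\item $y>x^*$. Now $\beta(x^*+1)\le\lambda$. Consider which term attains the minimum in \eqref{eq:bid} for $t=x^*+1$.
\begin{enumerate}
\item If it is the budget, then $b\le\lambda\lceil(x^*+1)/2\rceil\le\lambda(h+1)$. The left-hand side is at most $b-\lambda\le\lambda h\le W(h)$.
\item Otherwise, by concavity, every marginal value of $f$ beyond $x^*$ is at most $\lambda$. So $W(y)\le W(x^*)+\lambda(y-x^*)$, and the left-hand side is at most $W(x^*)\le2W(h)$.\qedhere
\end{enumerate}
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the approximation ratio remains. In an optimal allocation we may replace each bundle by a maximal independent subset. So $\OPT=\sum_aW_a(y_a)$ for some feasible $y$. By Lemmas~\ref{lem:dual}, \ref{lem:agent} and~\ref{lem:half}, in that order,
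\[
\OPT\ \le\ \sum_a\big(W_a(y_a)+\lambda_a(x^*_a-y_a)\big)\ \le\ 3\sum_aW_a(\lceil x^*_a/2\rceil)\ \le\ 3\sum_aW_a(x_a).
\]
The bundles sold are independent, so the last sum is the liquid welfare of the auction.
\end{proof}

In the single-valued model, the reference allocation is a market equilibrium for doubled budgets, up to rounding.

\begin{corollary}\label{cor:eq}
In the single-valued model, price each item of $S^*_a$ at $\lambda_a$. Then for every agent $a$ with $S_a\neq\emptyset$:
\begin{enumerate}
\item Every item of $S_a$ is in some reference bundle and has price at least $\lambda_a$.
\item $\lambda_ax^*_a\le2b_a$, and $\lambda_a\le v_a$ unless $x^*_a=0$.
\item If $\lambda_a<v_a$, then $\lambda_a(x^*_a+2)\ge2b_a$.
\item The auction gives her at least half of the items of $S^*_a$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $A=\{c:\lambda_c\ge\lambda_a\}$. It is feasible to give all of $\bigcup_{c\in A}S_c$ to agents in $A$. By Lemma~\ref{lem:dual} the reference allocation does so, which is part 1. Here $\beta_a(t)=\min\{v_a,b_a/\lceil t/2\rceil\}$, so parts 2 and 3 follow from \eqref{eq:lambda}. In the one remaining case of part 3, where $x^*_a=m$, use $\lambda_a=\beta_a(m)$. Part 4 is Lemma~\ref{lem:half}.
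\end{proof}

\begin{corollary}\label{cor:poly}
Suppose that the feasible quantity vectors are the integer points of a public integer polymatroid, and that $f_a$ and $b_a$ are private. Then there is a deterministic, truthful, bidder-rational auction with no positive transfers and liquid welfare at least $\OPT/3$.
\end{corollary}
\begin{proof}
Let $m$ be the total rank. Lemma~\ref{lem:poly} holds in any integer polymatroid (see Appendix~\ref{app:poly}). Define $\room(z)=\rk(E_z\cup F_m)-\rk(E_z)$, where $F_m$ is the set of all bids of agent $a$. This is nondecreasing in $z$ by submodularity. It satisfies \eqref{eq:rank}, because the bids of one agent are interchangeable in the matroid. The prices $P(t)$ now depend only on the other agents' reports. Sell each agent her largest optimal quantity at these prices. The proofs of Lemmas~\ref{lem:greedy}(1), \ref{lem:over}, \ref{lem:half}, \ref{lem:dual} and~\ref{lem:agent} apply unchanged.
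\end{proof}

\section{The Remaining Frontier}\label{sec:limits}

Our analysis of Algorithm~\ref{alg:main} is tight. Take $2h$ identical items. Agent $1$ has value $h$ per item and budget $h$. Agent $2$ has value $1$ per item and no budget limit. Agent $1$ gets the whole reference allocation and buys $h$ items, so the liquid welfare is $h$. Giving her one item and agent $2$ the rest yields $3h-1$.

Some constant loss is unavoidable, even when interests are public.

\begin{theorem}\label{thm:lower}
No deterministic, truthful, bidder-rational auction with no positive transfers has approximation ratio below $11/8$. This holds already for two single-valued agents and two identical items.
\end{theorem}

\noindent The proof is in Appendix~\ref{app:lower}.

Two questions remain open.
\begin{itemize}
\item What is the best deterministic ratio between $11/8$ and $3$?
\item Is a deterministic constant ratio possible for additive, item-dependent values? Our proof stops at Lemma~\ref{lem:bundles}. It uses the fact that independent bundles of equal size are equally good for the agent. Without this, her best affordable bundle need not lie in her reference bundle.
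\end{itemize}

\appendix

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
Notation & Meaning\\ \hline
$r_a,\ f_a,\ b_a$ & Rank function, value for quantity, and budget of agent $a$\\
$W_a(t)$ & $\min\{f_a(t),b_a\}$\\
$\beta_a(t)$ & Value of the $t$-th bid of agent $a$\\
$S^*_a,\ x^*_a$ & Her reference bundle and its size\\
$x_a$ & Number of items she buys\\
$E_z$ & Other agents' bids with charge above $z$\\
$\free_z(R)$ & Most items of $R$ that can be removed without harming $E_z$\\
$\room(z)$ & Largest size of an independent $z$-free set\\
$\theta_j(R),\ \tau_t$ & Thresholds for a bundle and for a quantity\\
$\price_a(R),\ P(t)$ & Price of a bundle and of a quantity\\
$\lambda_a$ & Value of the bid that blocks agent $a$\\ \hline
\end{tabular}
\caption{Notation}
\end{table}

\section{Proof of Lemma~\ref{lem:poly}}\label{app:poly}

The argument is standard. For a set $A$ of agents, write $x(A)=\sum_{a\in A}x_a$ and
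\[
\rho(A)=\min_{T\subseteq U}\Big(|U\setminus T|+\sum_{a\in A}r_a(T)\Big).
\]
By \eqref{eq:union} with caps $x_a$, a vector $x$ is feasible if and only if $x(A)\le\rho(A)$ for all $A$.

The function $\rho$ is submodular. Indeed, let $T$ and $T'$ attain $\rho(A)$ and $\rho(A')$. Use $T\cap T'$ for $A\cup A'$, and $T\cup T'$ for $A\cap A'$. Since each $r_a$ is monotone and submodular, this gives $\rho(A\cup A')+\rho(A\cap A')\le\rho(A)+\rho(A')$. The rest of the proof holds for any integer polymatroid.

Call $A$ \emph{tight} if $x(A)=\rho(A)$. An agent is blocked at $x$ if and only if she belongs to a tight set. By submodularity, a union of tight sets is tight. So the set $A$ of all blocked agents is tight, and $y(A)\le\rho(A)=x(A)$. This is part 1.

For part 2, feasible sets of bids are closed under taking subsets. Let $X$ and $Y$ be feasible sets of bids with count vectors $x$ and $y$, and with $|Y|>|X|$. By part 1, some agent $a$ who is not blocked at $x$ has $y_a>x_a$. One of her bids lies in $Y\setminus X$, and it can be added to $X$. \qed

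\section{Proof of Lemma~\ref{lem:nested}}\label{app:nested}

Let $z\ge z'$. The caps $e_c$ that define $K_z$ and the caps $e'_c$ that define $K_{z'}$ satisfy $e_c\le e'_c$. Put $Q=U\setminus R$. We must show that
\begin{equation}\label{eq:cross}
K_{z'}(Q)+K_z(U)\le K_z(Q)+K_{z'}(U).
\end{equation}
In \eqref{eq:union}, let $T$ attain $K_z(Q)$ and let $T'$ attain $K_{z'}(U)$. We bound $K_{z'}(Q)$ using $T\cap T'$, and $K_z(U)$ using $T\cup T'$.

Counting item by item,
\[
|Q\setminus(T\cap T')|+|U\setminus(T\cup T')|\le|Q\setminus T|+|U\setminus T'| .
\]
It remains to check, for each agent $c$, that
\[
\min\{r_c(T\cap T'),e'_c\}+\min\{r_c(T\cup T'),e_c\}\le\min\{r_c(T),e_c\}+\min\{r_c(T'),e'_c\}.
\]
If $r_c(T)\ge e_c$, this follows from $r_c(T\cap T')\le r_c(T')$. Suppose $r_c(T)<e_c$. If also $r_c(T')\le e'_c$, it follows from submodularity. Otherwise the left-hand side is at most $r_c(T)+e_c\le r_c(T)+e'_c$, which is the right-hand side. Adding these inequalities gives \eqref{eq:cross}. \qed

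\section{Discussion and Remarks}

The two familiar ways to turn thresholds into prices both fail here, and \eqref{eq:price} is designed to lie between them.
\begin{enumerate}
\item The VCG price $\tau_1+\dots+\tau_t$ is too low. Suppose an agent has many items at threshold $0$, further items at threshold $1$, a large value and a budget of $1$. She can afford one contested item, although her bid for it is far below $1$. That item is reserved for someone else.
\item The uniform price $t\,\tau_t$ is too high. Suppose an agent has value $1$, no budget limit, one item at threshold $0$ and many at threshold $1$. She takes the free item and leaves the rest of her reference bundle unsold.
\item Under \eqref{eq:price}, the first agent cannot afford the minimum payment. The second agent buys the contested items as one batch, whose cost already meets the minimum payment, so she pays nothing extra.
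\end{enumerate}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Suppose that an auction has ratio below $11/8$. Both agents want both items. Agent $2$ has value $40$ per item and budget $40$. We consider three types for agent $1$.
\begin{enumerate}
\item \emph{Value $15$, no budget limit.} Here $\OPT=55$. If agent $1$ gets nothing, the liquid welfare is at most $40$, and the ratio is at least $11/8$. So she gets at least one item. By bidder-rationality she pays at most $15$ per item.
\item \emph{Value $88$, no budget limit.} Here $\OPT=176$. If agent $1$ gets at most one item, the liquid welfare is at most $128$, and the ratio is again at least $11/8$. So she gets both items. Reporting the first type would give her utility at least $88-15=73$. By truthfulness she pays at most $176-73=103$.
\item \emph{Value $104$, budget $103$.} Reporting the second type is affordable and gives utility at least $208-103=105$. With no positive transfers, one item gives her at most $104$. So she gets both items, and the liquid welfare is $103$. But $\OPT=143$, and $143/103>11/8$.
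\end{enumerate}
This is a contradiction. \qed

\end{document}
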